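\documentclass[twocolumn]{revtex4-2}
\usepackage{amsmath,bm}
\newcommand{\A}{\mathcal A}
\newcommand{\Sh}{\mathcal S}
\newcommand{\D}{\mathcal D}
\newcommand{\eb}{\bar\varepsilon}

\begin{document}

\title{Energy Bounds and Analytic Solutions for Rotating Neutron Stars with Anisotropic Crusts and Continuous Gravitational Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A neutron star with an elastically anisotropic crust grows a ``mountain'' when its spin changes. The estimate in current use, due to Morales and Horowitz, does not depend on the shear modulus and gives an ellipticity of $6\times10^{-9}$ for an anisotropy of $10^{-4}$ at 220 Hz. We treat the problem analytically, including self-gravity and the motion of the fluid layers. We prove a bound on the ellipticity that holds for any pattern of shear anisotropy, any stable stratification and any crust thickness, to all orders in the anisotropy. We also find the pattern that gives the largest mountain at first order. For the model that Morales and Horowitz simulated, we prove that the ellipticity is below $4.3\times10^{-12}$, and we identify the source of the difference. For a thin crust we obtain the ellipticity in closed form. Frozen composition raises it by one to two orders of magnitude, so that anisotropies at the percent level can produce ellipticities of $10^{-9}$.
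\end{abstract}

\maketitle

\section{Introduction}

Gravitational waves from merging black holes and neutron stars (NSs) are now well established \cite{GW1,GW2}. Continuous gravitational waves (CGWs) from single rotating NSs are still being sought, and the best limits on the ellipticities of nearby pulsars have reached a few times $10^{-9}$ \cite{LVK}. A leading candidate source is a non-axisymmetric deformation, or ``mountain'', held up by the solid crust \cite{Gittins}. Much is known about the largest mountain that a crust can support \cite{UCB,JMO,GAJ,Maiti}. Less is known about the mountains that actually form.

Morales and Horowitz proposed a simple formation mechanism \cite{MH1}. A change of spin strains the crust axisymmetrically, but if the crust is anisotropic the resulting stress is not axisymmetric. They estimated the effect with a rotating disc and then with three-dimensional finite-element simulations \cite{MH2}. Their formula is now used to turn CGW upper limits into constraints on the crust \cite{McG}.

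In this work, we solve the problem with energy methods. We find that the formula of Refs.~\cite{MH1,MH2} lacks a small factor, the squared ratio of the shear speed to the orbital speed at the surface. We replace it with exact identities, rigorous bounds and a closed-form thin-crust solution.

Several of our tools are known. The quadrupole was written as an integral over the crustal stress by Ushomirsky, Cutler and Bildsten \cite{UCB}, and with self-gravity by Johnson-McDaniel and Owen \cite{JMO}. Reciprocity and energy comparison are standard in geophysics and elasticity \cite{DT,Hill}. Membrane models and laterally varying shells are used for the tides of moons \cite{Beuthe,Rovira}. Giliberti and collaborators found numerically that the strain in an isotropic crust is very sensitive to frozen composition \cite{Gil1,Gil2}. To our knowledge, the bounds and formulas for anisotropic mountains given here are new.

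Our basic assumption is that the elastic stress is
\begin{equation}
t=2\mu\,[\eb+\Lambda(\bm r):\eb],
\label{law}
\end{equation}
where $\mu(r)$ is the shear modulus and $\eb$ is the deviatoric strain. Here $\Lambda$ is a symmetric linear map on traceless symmetric tensors, with eigenvalues in $[-\psi,\psi]$ and $\psi\le1$. It may vary arbitrarily with position. Equation (\ref{law}) therefore covers any arrangement of crystals or pasta domains with shear stiffnesses between $0$ and $2\mu$. We also consider the uniaxial law
\begin{equation}
t_{ij}=2\mu\eb_{ij}+2\mu\psi_x\eb_{xx}\Big(\delta_{ix}\delta_{jx}-\frac{1-\sigma}{3}\delta_{ij}\Big).
\label{uni}
\end{equation}
For $\sigma=0$ this is a case of Eq.~(\ref{law}). For $\sigma=1$ it is the law of Ref.~\cite{MH2}, where $\psi_x$ is called $\langle\psi\rangle$. That law has a trace and does not derive from a strain energy, so it needs a separate argument.

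Section \ref{s:mount} defines the ellipticity and Sec.~\ref{s:back} describes the background star. Section \ref{s:pert} gives the perturbation equations, and Sec.~\ref{s:meth} develops the methods used to solve them. We present the results in Sec.~\ref{s:res} and conclude in Sec.~\ref{s:con}.

\section{Neutron Star Mountains}\label{s:mount}

For a star rotating about the $z$ axis with moment of inertia $I$, the CGW amplitude is proportional to the ellipticity $e=\Delta I/I$, where
\begin{equation}
\Delta I\equiv I_{xx}-I_{yy}=\int\delta\rho\,\tau\,dV,\quad \tau\equiv y^2-x^2.
\label{dI}
\end{equation}
The integral covers the whole star, and $\delta\rho$ is the Eulerian density perturbation.

Let the crust be unstressed at angular frequency $\omega_0$, and let the present angular frequency be $\omega=2\pi\Omega$. For a star of mass $M$ and radius $R$ we define
\begin{equation}
\omega_k^2=\frac{GM}{R^3},\qquad q=\frac{\omega^2-\omega_0^2}{\omega_k^2}.
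\end{equation}
The estimate of Refs.~\cite{MH1,MH2} is
\begin{equation}
e\approx\frac{m_{cr}}{M}\,\psi_x\,q,
\label{MH}
\end{equation}
where $m_{cr}$ is the mass of the crust. For spin-up from rest to 220 Hz with $\psi_x=10^{-4}$, the simulations gave $e=6.0\times10^{-9}$.

\section{The Background Star}\label{s:back}

The background is a spherical Newtonian star with pressure $p(r)$, gravity $g(r)$, and a continuous density $\rho(r)$ that vanishes at $R$. The crust occupies $R_1<r<R_2$, between a fluid core and a shallow ocean. We write $\Gamma=d\ln p/d\ln\rho$ for the background and $\Gamma_1$ for the adiabatic index of the perturbations. The fluid layers are barotropic, $\Gamma_1=\Gamma$. In the crust we allow $\Gamma_1\ge\Gamma$, which describes a composition that is frozen while the spin changes \cite{Gil1}. The buoyancy frequency is given by
\begin{equation}
N^2=\frac{\rho g^2}{p}\Big(\frac1\Gamma-\frac1{\Gamma_1}\Big).
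\end{equation}

For numerical values we use the model of Ref.~\cite{MH2}. It is an $n=1$ polytrope ($\Gamma=2$) with $M=1.4\,M_\odot$ and $R=10$ km. With $X=\pi r/R$ and spherical Bessel functions $j_l$,
\begin{equation}
\rho=\rho_cj_0(X),\qquad \rho_c=\frac{\pi M}{4R^3},
\end{equation}
and $I=\frac23(1-6/\pi^2)MR^2=0.2614MR^2$. The base of the crust is at $2\times10^{14}$ g cm$^{-3}$, or $X=2.8755$, so $m_{cr}/M=0.033$. The shear modulus is $\mu=\kappa\rho$ with $\kappa=10^{16}$ cm$^2$ s$^{-2}$. The ellipticity will turn out to have the natural scale
\begin{equation}
e_*\equiv\frac{m_{cr}}{M}\,\frac{\kappa R}{GM}\,q
=1.84\times10^{-8}\,\frac{\Omega^2-\Omega_0^2}{(220\ {\rm Hz})^2}.
\label{estar}
\end{equation}
The factor $\kappa R/GM=5.4\times10^{-5}$ is absent from Eq.~(\ref{MH}).

\section{Equations of Centrifugal Perturbations}\label{s:pert}

For slow rotation, the change of spin acts through the potential
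\begin{equation}
\chi=-\tfrac13q\omega_k^2r^2+\tfrac13q\omega_k^2r^2P_2(\cos\theta).
\label{chi}
\end{equation}
We will also need the response to $\tau$, regarded as a fictitious tidal potential.

\subsection{Notation}

Displacements are defined throughout the star. Their radial component is continuous at $R_1$ and $R_2$, while the tangential components may slip. A displacement $\bm w$ has strain $\varepsilon_{ij}=\nabla_{(i}w_{j)}$, with traceless part $\eb$, and produces
\begin{gather}
\delta\rho=-\nabla\cdot(\rho\bm w),\qquad \nabla^2\delta\Phi=4\pi G\delta\rho,\nonumber\\
\delta p=-\Gamma_1p\,\nabla\cdot\bm w+\rho g w_r .
\end{gather}

Let $Y$ be a real spherical harmonic of degree $l$, with $L=l(l+1)$. Let $\hat\nabla$ be the derivative on the unit sphere and $\langle\cdot\rangle$ the angular average. A spheroidal displacement is
\begin{equation}
\bm w=r\,[h(r)Y\hat{\bm r}+v(r)\hat\nabla Y].
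\end{equation}
It has $\nabla\cdot\bm w=d\,Y$ and
\begin{align}
\eb_{ij}={}&sY(\hat r_i\hat r_j-\tfrac13\delta_{ij})+a\,\hat r_{(i}\hat\nabla_{j)}Y\nonumber\\
&+v\,[\hat\nabla_i\hat\nabla_jY+\tfrac L2Y(\delta_{ij}-\hat r_i\hat r_j)],
\label{strain}
\end{align}
where
\begin{gather}
d=rh'+3h-Lv,\qquad a=rv'+h,\nonumber\\
s=d-3h+\tfrac32Lv.
\label{dsa}
\end{gather}
The angular average of the squared strain is
\begin{equation}
\langle\eb:\eb\rangle=\langle Y^2\rangle\big[\tfrac23s^2+\tfrac12L(L-2)v^2+\tfrac12La^2\big].
\label{en}
\end{equation}
We will use $\langle P_2^2\rangle=1/5$ and $\langle(\tau/r^2)^2\rangle=4/15$.

\subsection{Completely Fluid Star}

Multiplying $\nabla\delta p+\delta\rho\,g\hat{\bm r}+\rho\nabla\delta\Phi$ for a displacement $\bm u$ by $\bm w$ and integrating by parts gives the usual symmetric form \cite{LBO}
\begin{align}
\A(\bm u,\bm w)=\int\Big[&\frac{\delta p(\bm u)\delta p(\bm w)}{\Gamma_1p}+\rho N^2u_rw_r\nonumber\\
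&+\delta\rho(\bm u)\,\delta\Phi(\bm w)\Big]dV.
\label{A}
\end{align}
We abbreviate $\A(\bm w,\bm w)$ as $\A[\bm w]$, and likewise for other forms. We assume that the fluid star is stable, $\A[\bm w]\ge0$.

The fluid response $\bm\xi_f$ to a potential $f$ satisfies
\begin{equation}
\A(\bm\xi_f,\bm w)=-\int\delta\rho(\bm w)f\,dV
\label{fluid}
\end{equation}
for all $\bm w$. For $f=r^2Y$ with $l=2$, one solution is the equilibrium tide,
\begin{equation}
\xi_r=-(f+\delta\Phi)/g,\qquad \nabla\cdot\bm\xi=0.
\label{tide}
\end{equation}
At the surface $\delta\Phi=kf$, where $k=2k_2$ is twice the usual Love number. In a barotropic star $\A$ depends only on $\delta\rho$, so every displacement with the same $\delta\rho$ is also a solution.

For the barotropic $n=1$ polytrope, $\Psi=f+\delta\Phi$ obeys $\nabla^2\Psi+(\pi/R)^2\Psi=\nabla^2f$, and $\delta\rho=-\pi\Psi/(4GR^2)$. For $f=r^2Y$, matching to the exterior gives $\Psi=5R^2j_2(X)Y$. Hence $1+k=15/\pi^2$ and
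\begin{equation}
\delta\rho=K\rho_cj_2(X)Y,\qquad K=-5/\omega_k^2.
\label{drho}
\end{equation}
For the $l=0$ part of $\chi$, conservation of mass gives $\Psi=q\omega_k^2R^2(\frac23j_0-2/\pi^2)$. Integrating the continuity equation then yields
\begin{equation}
h_0=\frac{2q}{3j_0}\Big(\frac{j_1}{X}-\frac1{\pi^2}\Big),\qquad s_0=X\frac{dh_0}{dX}.
\label{l0}
\end{equation}
At the surface, $h_0=2q/\pi^2$ and $s_0=(\frac13-2/\pi^2)q$.

\subsection{Solid Crust}

The crust adds the form
\begin{equation}
\Sh(\bm u,\bm w)=\int_{\rm crust}t(\bm u):\varepsilon(\bm w)\,dV.
\end{equation}
The Euler equation and the continuity of traction at both interfaces are together equivalent to
\begin{equation}
(\A+\Sh)(\bm u_f,\bm w)=-\int\delta\rho(\bm w)f\,dV
\label{weak}
\end{equation}
for all $\bm w$. The physical displacement is $\bm u_\chi$.

We split $\Sh=\Sh_0+\Sh_1$ into isotropic and anisotropic parts, and write $\bm u_f^0$ for the solution with $\Sh_1=0$. For a displacement $\bm w$ and a scalar $\phi$ we use the crustal norms
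\begin{equation}
\|\bm w\|^2=\Sh_0[\bm w],\qquad \|\phi\|^2=2\int\mu\phi^2dV .
\end{equation}

\section{Analytical Methods}\label{s:meth}

Sections \ref{s:rec}--\ref{s:dil} make no approximation beyond Eq.~(\ref{weak}). Section \ref{s:thin} is a leading-order expansion in the thickness of the crust.

\subsection{Reciprocity}\label{s:rec}

Equations (\ref{dI}) and (\ref{fluid}) give $\A(\bm\xi_\tau,\bm u_\chi)=-\Delta I$. Now put $f=\chi$ and $\bm w=\bm\xi_\tau$ in Eq.~(\ref{weak}). The right side vanishes, because $\chi$ is axisymmetric and $\delta\rho(\bm\xi_\tau)\propto\cos2\varphi$. Therefore
\begin{equation}
\Delta I=\Sh(\bm u_\chi,\bm\xi_\tau).
\label{rec1}
\end{equation}
This is the stress integral of Refs.~\cite{UCB,JMO} in a different form.

In the same way, $(\A+\Sh_0)(\bm u_\tau^0,\bm u_\chi)=-\Delta I$. Putting $\bm w=\bm u^0_\tau$ in Eq.~(\ref{weak}) gives
\begin{equation}
\Delta I=\Sh_1(\bm u_\chi,\bm u^0_\tau).
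\label{rec2}
\end{equation}
Neither identity requires $\Sh_1$ to be small or symmetric.

\subsection{Energy Bound for Arbitrary Anisotropy}\label{s:bound}

Consider the law (\ref{law}), for which $\Sh$ is symmetric and non-negative. Subtracting Eq.~(\ref{fluid}) from Eq.~(\ref{weak}) gives
\begin{equation}
\A(\bm u_f-\bm\xi_f,\bm w)+\Sh(\bm u_f,\bm w)=0.
\label{stat}
\end{equation}
Define $\D(f,f')=\Sh(\bm u_f,\bm\xi_{f'})$, so that $\Delta I=\D(\chi,\tau)$. Taking $\bm w=\bm u_{f'}-\bm\xi_{f'}$ in Eq.~(\ref{stat}) shows that
\begin{equation}
\D(f,f')=\A(\bm u_f-\bm\xi_f,\bm u_{f'}-\bm\xi_{f'})+\Sh(\bm u_f,\bm u_{f'}),
\end{equation}
so $\D$ is symmetric. Equation (\ref{stat}) is also the condition for the minimum in
\begin{equation}
\D[f]=\min_{\bm w}\big\{\A[\bm w-\bm\xi_f]+\Sh[\bm w]\big\}.
\label{min}
\end{equation}

Let $\D_0$ be the same form for the isotropic crust, and write $D_f=\D_0[f]$. Axisymmetry gives $\D_0(\chi,\tau)=0$. Since $\A\ge0$ and $(1-\psi)\Sh_0\le\Sh\le(1+\psi)\Sh_0$, Eq.~(\ref{min}) implies
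\begin{equation}
(1-\psi)D_f\le\D[f]\le(1+\psi)D_f
\end{equation}
for every $f$. Apply this to $f_\pm=\alpha\chi\pm\tau/\alpha$ and subtract. The result is $4|\Delta I|\le2\psi(\alpha^2D_\chi+D_\tau/\alpha^2)$. Minimizing over $\alpha$ gives
\begin{equation}
|\Delta I|\le\psi\sqrt{D_\chi D_\tau}.
\label{bound}
\end{equation}
Choosing $\bm w=\bm\xi_f$ in Eq.~(\ref{min}) shows that
\begin{equation}
\|\bm u_f^0\|^2\le D_f\le\|\bm\xi_f\|^2
\label{trial}
\end{equation}
for any fluid solution $\bm\xi_f$.

We next isolate the first order in $\psi$. The difference $\bm w=\bm u_\chi-\bm u_\chi^0$ obeys $(\A+\Sh)[\bm w]=-\Sh_1(\bm u_\chi^0,\bm w)$. Hence $(1-\psi)\|\bm w\|\le\psi\|\bm u^0_\chi\|$, and Eq.~(\ref{rec2}) gives
\begin{equation}
\big|\Delta I-\Sh_1(\bm u_\chi^0,\bm u_\tau^0)\big|\le\frac{\psi^2}{1-\psi}\sqrt{D_\chi D_\tau}.
\label{first}
\end{equation}

\subsection{Trial Displacement for the Polytrope}\label{s:trial}

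Equation (\ref{trial}) is most useful with a fluid solution that shears the crust very little. For the barotropic polytrope and $f=r^2Y$, we take in the crust and ocean
\begin{align}
\frac hK&=\frac{3-(2-X/4)\sin X}{X^2},\nonumber\\
\frac{6v}{K}&=\frac3{X^2}-1-\frac{4\cos X}{X}+\frac{j_0+2\cos X}{4}.
\label{hv}
\end{align}
Equation (\ref{dsa}) then gives $d/K=1-(2-X/4)j_1$. The density perturbation is
\begin{equation}
\rho_c(Xj_1h-j_0d)Y=K\rho_c\Big(\frac{3j_1}{X}-j_0\Big)Y,
\end{equation}
which equals Eq.~(\ref{drho}). We continue $h$ smoothly through the core, joining it to Eq.~(\ref{tide}) near the center, and choose $v$ there so that Eq.~(\ref{drho}) still holds. The result is an exact fluid solution.

\begin{table}[t]
\caption{Strain amplitudes from Eqs.~(\ref{hv}) and (\ref{l0}). Each is an elementary function that is monotonic on $2.875\le X\le\pi$, an interval that contains the crust.}
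\label{t:trial}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$X$&$s/K$&$v/K$&$a/K$&$d/K$&$s_0/q$\\\hline
2.875&$-0.0686$&0.0409&$0.0459$&0.529&0.098\\
2.95&$-0.0974$&0.0335&$0.0169$&0.552&0.106\\
3.05&$-0.1401$&0.0230&$-0.0198$&0.584&0.118\\
$\pi$&$-0.1827$&0.0129&$-0.0512$&0.613&0.131
\end{tabular}
\end{ruledtabular}
\end{table}

By Table \ref{t:trial}, everywhere in the crust $|s/K|\le0.183$, $|v/K|\le0.041$, $|a/K|\le0.052$, $|d/K|\le0.614$ and $|s_0/q|\le0.131$. Thus $\frac23s^2+12v^2+3a^2\le0.051K^2$. With $\mathcal M\equiv2\kappa m_{cr}$, Eqs.~(\ref{chi}) and (\ref{en}) give
\begin{align}
\|\bm\xi_\tau\|^2&\le\tfrac4{15}(0.051)K^2\mathcal M=0.34\,\mathcal M/\omega_k^4,\nonumber\\
\|\nabla\cdot\bm\xi_\tau\|^2&\le\tfrac4{15}(0.614)^2K^2\mathcal M<2.52\,\mathcal M/\omega_k^4,\label{norms}\\
\|\bm\xi_\chi\|^2&\le\big[\tfrac59(0.051)+\tfrac23(0.131)^2\big]q^2\mathcal M<0.04\,q^2\mathcal M.\nonumber
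\end{align}

\subsection{Control of the Dilation}\label{s:dil}

The law (\ref{uni}) with $\sigma=1$ couples to $\nabla\cdot\bm w$, which we must therefore estimate. As in Ref.~\cite{MH2}, the displacements are symmetric under reflection in the three coordinate planes, so their spheroidal parts contain only even $l$. We claim that for such fields, in the barotropic polytrope,
\begin{equation}
\|\nabla\cdot\bm w\|\le3.9\sqrt{(\A+\Sh_0)[\bm w]}.
\label{korn}
\end{equation}

Toroidal fields have no dilation and no $\delta\rho$, and they are orthogonal to spheroidal fields in $\Sh_0$. Different harmonics are also orthogonal. It is enough to treat one spheroidal harmonic.

Let $\lambda=\rho/(r|\rho'|)=j_0/(Xj_1)$, which is below $0.087$ in the crust. Writing $\delta\rho$ here for its radial amplitude, the continuity equation reads $h=\lambda(d+\delta\rho/\rho)$. Equation (\ref{dsa}) becomes
\begin{equation}
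(1-3\lambda)\,d=s-\tfrac32Lv+3\lambda\,\delta\rho/\rho.
\label{alg}
\end{equation}
By the Cauchy--Schwarz inequality, $(s-\frac32Lv)^2$ is at most the bracket in Eq.~(\ref{en}) multiplied by $\frac32+\frac{9L}{2(L-2)}$. This factor is at most $33/4$ for $l=0$ and $l\ge2$.

For the last term in Eq.~(\ref{alg}), note that the sound speed obeys $c_s^2/\rho=4\pi G(R/\pi)^2$. The eigenfunctions of the Poisson problem are $j_l(\nu r/R)Y$, where $\nu$ is a zero of $j_{l-1}$ for $l\ge2$. For $l=0$ at fixed mass, $\nu$ is a zero of $j_1$. In all these cases $\nu>4.49$, so
\begin{equation}
\A[\bm w]\ge\Big(1-\frac{\pi^2}{4.49^2}\Big)\int\frac{c_s^2\delta\rho^2}{\rho}dV\ge\frac12\int\frac{c_s^2\delta\rho^2}{\rho}dV.
\end{equation}
In the crust $c_s^2=\lambda gr$ and $gr\ge GM/R$. Hence
\begin{equation}
\|\lambda\,\delta\rho/\rho\|^2\le4(0.087)\frac{\kappa R}{GM}\A[\bm w]<2\times10^{-5}\A[\bm w].
\end{equation}
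Equation (\ref{alg}) now gives $\|\nabla\cdot\bm w\|\le3.89\|\bm w\|+0.02\sqrt{\A[\bm w]}$, which implies Eq.~(\ref{korn}).

\subsection{Thin Crust}\label{s:thin}

We now return to a general equation of state and allow $\Gamma_1>\Gamma$. We work to leading order in $H/R$, where $H=R-R_1$, and in $\mu/p$. The mass of the ocean is neglected.

Take $f=r^2Y$. Near the surface, Eq.~(\ref{tide}) gives $rh=-(r^4+kR^5/r)/GM$. We measure amplitudes in units of the surface value $h_R=-(1+k)/\omega_k^2$. The equilibrium tide then has
\begin{equation}
v=\frac{\eta+2}{6},\quad s=\frac{3\eta}2,\quad d=0,\qquad\eta\equiv\frac{4-k}{1+k}.
\end{equation}

We minimize Eq.~(\ref{min}) for the isotropic crust, writing $\bm u_f^0=\bm\xi_f+\bm w$. Let $\bm w$ have radial amplitude $\zeta=O(H)$ and horizontal divergence $\vartheta$, so that $d=\zeta'+\vartheta$. A value of $a$ of order unity changes $v$ by only $O(H/R)$ across the crust. At leading order, then, $\vartheta$ is independent of depth, $a$ enters only through the term $3a^2$, and the minimum has $a=0$.

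In the barotropic core, $\bm w$ can be continued with $\delta\rho=0$ at no cost in energy. In the crust, the first two terms of Eq.~(\ref{A}) are
\begin{equation}
\Gamma_1p\,d^2-(g\rho\zeta^2)'+2\vartheta p'\zeta.
\end{equation}
We integrate this over depth and complete the squares, using $(p^2/\rho)'=-gp(2-1/\Gamma)$. With the subscript $b$ for the base of the crust, the result is
\begin{align}
&\int\Gamma_1p\Big(d-\frac\vartheta{\Gamma_1}\Big)^2dr+\rho_bg\Big(\zeta_b-\frac{p_b\vartheta}{\rho_bg}\Big)^2\nonumber\\
&\qquad+\beta\vartheta^2\int\mu\,dr,
\end{align}
where
\begin{equation}
\beta\equiv\frac{\int p\,(1/\Gamma-1/\Gamma_1)\,dr}{\int\mu\,dr}
\label{beta}
\end{equation}
compares buoyancy with rigidity. For $\mu\ll p$ both squares vanish at the minimum. The perturbed column mass $\rho_b\zeta_b-p_b\vartheta/g$ is then zero, so the self-gravity of $\bm w$ is of higher order.

With $\gamma=\frac32-1/\Gamma_1$, the total amplitudes are
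\begin{equation}
d=\frac{\vartheta}{\Gamma_1},\quad v=\frac{\eta+2-\vartheta}{6},\quad s=\frac{3\eta}{2}-\gamma\vartheta.
\label{amp}
\end{equation}
It remains to minimize $E=\beta\vartheta^2+\frac43s^2+24v^2$, which gives
\begin{equation}
\vartheta=\frac{2(3\gamma\eta+\eta+2)}{3\beta+4\gamma^2+2}.
\label{theta}
\end{equation}
If $\Gamma_1$ varies with depth, $\gamma$ and $\gamma^2$ are replaced here by their $\mu$-weighted means, and the expressions below are averaged with the same weight. As a check, an incompressible shell with $\beta=0$ has $v=3/11$, the known membrane value \cite{Beuthe}.

For $l=0$, let $h_0$ be the fractional change in the mean radius of the fluid star. The pressure is gravity times column mass, so its Lagrangian change is $\Delta p/p=-4h_0-2q/3$. Therefore
\begin{equation}
s_0=\frac{4h_0+2q/3}{\Gamma_1}-3h_0.
\label{s0}
\end{equation}
For the barotropic polytrope this agrees with the surface value of Eq.~(\ref{l0}).

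The uniaxial law requires a few angular integrals. Let $c=x/r$, $Y_A=P_2(c)$ and $Y_B=(y^2-z^2)/r^2$. Then
\begin{equation}
\frac{\tau}{r^2}=-Y_A+\tfrac12Y_B,\quad P_2(\cos\theta)=-\tfrac12Y_A-\tfrac34Y_B.
\label{decomp}
\end{equation}
By Eq.~(\ref{strain}) with $a=0$, the component $\eb_{xx}$ for these two harmonics is
\begin{align}
F_A&=\tfrac23sP_2(c)^2+\tfrac32v(1-c^2)^2,\nonumber\\
F_B&=Y_B\big[\tfrac23sP_2(c)+v(1+c^2)\big].
\end{align}
For $l=0$ it is $\frac23s_0Y_A$. Averages that mix $A$ and $B$ vanish, and the others are
\begin{align}
\langle F_A^2\rangle&=\tfrac4{105}(s^2+4sv+24v^2),\nonumber\\
\langle F_B^2\rangle&=\tfrac{16}{945}(s^2-6sv+21v^2),\nonumber\\
\langle F_AY_A\rangle&=\tfrac4{105}(s-6v),\nonumber\\
\langle F_BY_B\rangle&=-\tfrac{16}{315}(s-6v).
\label{avg}
\end{align}

\section{Results and Discussion}\label{s:res}

Our first result is the general bound (\ref{bound}),
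\begin{equation}
|e|\le\frac{\psi}{I}\sqrt{D_\chi D_\tau}.
\label{R1}
\end{equation}
It holds for every crust described by Eq.~(\ref{law}) and for every choice of the equatorial axes. The right side refers only to the isotropic star. By Eq.~(\ref{trial}) it vanishes at least linearly as $\mu\to0$, which already excludes Eq.~(\ref{MH}) as a general law.

The quantity $D_\tau$ has a direct meaning. Equations (\ref{fluid}) and (\ref{weak}) give $\int\delta\rho(\bm u^0_\tau)\tau\,dV=D_\tau-4kR^5/3G$. Hence $b=3GD_\tau/(4kR^5)$ is the fraction by which the crust lowers the Love number, which is the rigidity parameter of Baym and Pines \cite{BP}.

We can also find the most effective anisotropy. Let $\eb_\chi$ and $\eb_\tau$ be the deviatoric strains of $\bm u_\chi^0$ and $\bm u_\tau^0$. At each point, $\eb_\tau:\Lambda:\eb_\chi\le\psi|\eb_\chi||\eb_\tau|$. Equality holds for $\Lambda=\psi(n_+\otimes n_+-n_-\otimes n_-)$, where $n_\pm$ are unit tensors along $\eb_\chi/|\eb_\chi|\pm\eb_\tau/|\eb_\tau|$. Therefore
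\begin{equation}
\sup_\Lambda e=\frac{2\psi}{I}\int\mu\,|\eb_\chi|\,|\eb_\tau|\,dV+O(\psi^2),
\label{opt}
\end{equation}
with the remainder bounded by Eq.~(\ref{first}).

Our second result concerns the barotropic polytrope of Ref.~\cite{MH2} at its actual crust thickness. Equations (\ref{trial}), (\ref{norms}) and (\ref{R1}) give
\begin{equation}
|e|\le\frac{2\sqrt{0.34\times0.04}}{0.2614}\,\psi|e_*|<0.9\,\psi|e_*|
\label{R2}
\end{equation}
for every pattern $\Lambda(\bm r)$. Even $\psi=1$ gives less than $1.7\times10^{-8}$ at 220 Hz.

For the law that was simulated, $\sigma=1$, we use $|\eb_{xx}|\le\sqrt{2/3}\,|\eb|$ to write
\begin{equation}
|\Sh_1(\bm u,\bm w)|\le|\psi_x|\sqrt{\tfrac23}\,\|\bm u\|\Big(\sqrt{\tfrac23}\|\bm w\|+\tfrac13\|\nabla\cdot\bm w\|\Big).
\label{S1}
\end{equation}
First take $\bm w=\bm u_\chi-\bm u^0_\chi$, for which $(\A+\Sh_0)[\bm w]=-\Sh_1(\bm u_\chi,\bm w)$. Equations (\ref{korn}) and (\ref{S1}) give $\|\bm w\|\le1.8|\psi_x|\,\|\bm u_\chi\|$. For $1.8|\psi_x|<1$ it follows that
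\begin{equation}
\|\bm u_\chi\|\le\frac{\|\bm\xi_\chi\|}{1-1.8|\psi_x|}.
\end{equation}
Next, Eq.~(\ref{stat}) for the isotropic crust gives $(\A+\Sh_0)[\bm u^0_\tau-\bm\xi_\tau]=\|\bm\xi_\tau\|^2-D_\tau$. By Eq.~(\ref{korn}),
\begin{equation}
\|\nabla\cdot\bm u_\tau^0\|\le\|\nabla\cdot\bm\xi_\tau\|+3.9\|\bm\xi_\tau\|.
\end{equation}
With Eq.~(\ref{norms}), the parenthesis in Eq.~(\ref{S1}) is then below $1.77\sqrt{\mathcal M}/\omega_k^2$ for $\bm w=\bm u_\tau^0$. Equation (\ref{rec2}) finally gives
\begin{equation}
|e|\le\frac{2.3\,|\psi_xe_*|}{1-1.8|\psi_x|}.
\label{R3}
\end{equation}
For $\psi_x=10^{-4}$ at 220 Hz this is below $4.3\times10^{-12}$. The reported value of $6.0\times10^{-9}$ is too large by a factor of at least 1400.

The difference can be traced to the way the quadrupole was extracted from the simulations. Reference \cite{MH2} integrates $(\rho+\Delta\rho)\,\tau(\bm r+\bm u)$ over the undeformed crust, where $\Delta\rho=-\rho\nabla\cdot\bm u$. To first order this is
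\begin{equation}
\int_{\rm crust}(\rho\,\bm u\cdot\nabla\tau+\Delta\rho\,\tau)\,dV,
\label{est}
\end{equation}
whereas Eq.~(\ref{dI}) equals $\int_{\rm star}\rho\,\bm u\cdot\nabla\tau\,dV$. The term in $\Delta\rho$ should be cancelled by the change of the volume element. In addition, the fluid that flows beneath the crust is left out.

To see the effect, take the field $\bm w$ of Sec.~\ref{s:thin} with $\Gamma_1=\Gamma=2$, $Y=\tau/r^2$ and tangential amplitude $v_w$. It has $\delta\rho=0$ everywhere and so carries no quadrupole. Yet Eq.~(\ref{est}) assigns it the value $\frac{12}5m_{cr}R^2v_w$. Only shear resists this rearrangement, so the anisotropy excites it with $v_w\sim\psi_xq$ whatever the value of $\mu$. This explains the form of Eq.~(\ref{MH}). It also explains why Ref.~\cite{MH2} found a dominant azimuthal contribution and a much smaller one from $\delta\rho$. We do not claim to reproduce the numerical coefficient of the simulations.

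Our third result is the ellipticity of a thin uniaxial crust. To first order in $\psi_x$, Eq.~(\ref{rec2}) reads
\begin{equation}
\Delta I=2\psi_x\int\mu\,\eb_{xx}(\bm u_\chi^0)\Big[\eb_{xx}(\bm u_\tau^0)+\frac\sigma3\nabla\cdot\bm u_\tau^0\Big]dV.
\end{equation}
Inserting Eqs.~(\ref{decomp})--(\ref{avg}), we obtain
\begin{align}
e={}&\frac{4(1+k)\psi_x}{315\,I\omega_k^2}\int\mu\,dV\,\Big\{s_0\big[4(s-6v)+7\sigma d\big]\nonumber\\
&+\frac{(1+k)q}{3}\big[2s^2+18sv+51v^2\nonumber\\
&\hspace{2.2cm}+2\sigma d(s-6v)\big]\Big\},
\label{R4}
\end{align}
where $s$, $v$, $d$ and $s_0$ are given by Eqs.~(\ref{amp})--(\ref{s0}). In the same approximation, the energies in Eq.~(\ref{R1}) are
\begin{align}
D_\tau&=\frac{4(1+k)^2E}{15\,\omega_k^4}\int\mu\,dV,\nonumber\\
D_\chi&=\Big[\frac{(1+k)^2q^2E}{45}+\frac43s_0^2\Big]\int\mu\,dV.
\label{R5}
\end{align}

For the barotropic polytrope, $\beta=0$ and $\eta=\pi^2/3-1$. This gives $s=-0.285$, $v=0.095$ and $d=1.86$. Equation (\ref{R5}) then yields $b\approx5\times10^{-7}$, of the same order as the numerical result for a realistic crust \cite{CUL}. For $\sigma=1$, Eq.~(\ref{R4}) gives $e\approx-0.02\,\psi_xe_*$. The two terms in braces are $1.25q$ and $-1.54q$ and nearly cancel, so at $H/R=0.085$ this value indicates only the order of magnitude. It suggests $|e|\sim10^{-13}$ or less for $\psi_x=10^{-4}$, well inside the bound (\ref{R3}).

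Frozen composition changes the answer considerably. A barotropic crust relieves most of its shear by spreading sideways and floating higher or lower on the core. Buoyancy prevents this motion. Because $p\gg\mu$, a small excess of $\Gamma_1$ over $\Gamma$ is enough. For example, $\Gamma_1=2.1$ gives $\beta\approx12$ and $e\approx2.6\,\psi_xe_*$.

For $1\ll\beta\ll(R/H)^2$, where the upper limit keeps the expansion valid, $\vartheta$ tends to zero. The braces in Eq.~(\ref{R4}) reduce to
\begin{equation}
\frac{(1+k)q}{36}(125\eta^2+176\eta+68)+2(\eta-4)s_0,
\end{equation}
independently of $\sigma$. For the polytrope this gives
\begin{equation}
e\approx3.5\,\psi_xe_*=6.4\times10^{-8}\,\psi_x\,\frac{\Omega^2-\Omega_0^2}{(220\ {\rm Hz})^2}.
\label{R6}
\end{equation}
In this regime $E\approx28$, and the general bound becomes $|e|\le19\,\psi|e_*|$. The uniaxial law with $\sigma=0$ has $\psi\approx\psi_x/3$ once its midrange stiffness is absorbed into $\mu$. It therefore attains more than half of the bound. Table \ref{t:res} collects these results.

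\begin{table}[t]
\caption{Ellipticity divided by $\psi_x$ (uniaxial rows, $\sigma=1$, $\psi_x\ll1$) or by $\psi$ (``any'' rows), for the $n=1$ polytrope spun up from rest to 220 Hz.}
\label{t:res}
\begin{ruledtabular}
\begin{tabular}{llll}
Crust&Anisotropy&Value&Status\\\hline
barotropic&uniaxial&$6.1\times10^{-5}$&Ref.~\cite{MH2}\\
barotropic&uniaxial&$<4.3\times10^{-8}$&proved\\
barotropic&any&$<1.7\times10^{-8}$&proved\\
$\Gamma_1=2.1$&uniaxial&$4.8\times10^{-8}$&thin crust\\
$\beta\gg1$&uniaxial&$6.4\times10^{-8}$&thin crust\\
$\beta\gg1$&any&$<3.5\times10^{-7}$&thin crust
\end{tabular}
\end{ruledtabular}
\end{table}

There are three consequences for observations. First, an ellipticity of $10^{-9}$, the possible minimum for millisecond pulsars \cite{Woan}, requires far more anisotropy than was thought. At 220 Hz it needs $\psi\ge0.06$ in the barotropic model, whatever the pattern, or $\psi_x\approx0.016$ in a frozen crust. The simulations implied $\psi_x\approx2\times10^{-5}$.

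Second, Eq.~(\ref{R6}) is smaller than Eq.~(\ref{MH}) by $3.5\,\kappa R/GM\approx2\times10^{-4}$ at the same $m_{cr}$ and $\omega_k$. Limits on the anisotropy derived from Eq.~(\ref{MH}), such as those of Ref.~\cite{McG}, should be relaxed by roughly the inverse of this factor.

Third, the ellipticity is still proportional to $\Omega^2-\Omega_0^2$. The unusual braking index predicted in Ref.~\cite{MH1} remains a signature of the mechanism.

\section{Conclusions}\label{s:con}

The mountain raised by a change of spin in an anisotropic crust is fixed by the overlap of the centrifugal and tidal strains, weighted by the anisotropic stiffness. We have bounded it for all patterns of shear anisotropy in Eq.~(\ref{R1}), and found the optimal pattern at first order in Eq.~(\ref{opt}). For the model of Ref.~\cite{MH2}, Eq.~(\ref{R3}) proves that the ellipticity is more than a thousand times smaller than reported. Equation (\ref{R4}) gives the replacement formula for a thin crust. It shows that the mechanism can still reach observable ellipticities if the composition is frozen and the anisotropy is about a percent or more.

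The bounds are rigorous within Newtonian gravity, linear elasticity and slow rotation. The thin-crust formulas are leading-order results, and we have not bounded their corrections. We have not included density jumps, plastic relaxation or general relativity. Relativity is known to reduce the largest crustal mountains by up to a factor of about six \cite{JMO}, and its effect on Eq.~(\ref{R4}) remains to be calculated.

\end{document}
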